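\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}{Corollary}[thmx]
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Holomorphic models for the dynamics on center manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the restriction of a germ of holomorphic diffeomorphism of $(\C^n,0)$ to a center manifold. When exactly one eigenvalue is neutral, Lyubich, Radu and Tanase showed that this restriction is quasiconformally conjugate to a holomorphic germ. We prove that the conjugacy can be taken as smooth as the center manifold, of class $C^r$ for any $1\leq r\leq\infty$, and that one holomorphic germ serves for all center manifolds. For every $k\geq 2$ we construct a germ with $k$ neutral eigenvalues for which not even a topological conjugacy to a holomorphic germ exists.
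\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $f$ be a germ of holomorphic diffeomorphism of $(\C^n,0)$. Write $\C^n=E^c\oplus E^s\oplus E^u$, where the summands correspond to the eigenvalues of $df_0$ of modulus equal to, less than, and greater than $1$. The eigenvalues of modulus $1$ are called {\it neutral}. A {\it center manifold} is a germ $W$ of invariant real submanifold tangent to $E^c$ at the origin. Center manifolds of class $C^r$ exist for every finite $r$ \cite{HPS}. They need not be unique or complex, so the map $f|_W$ has no evident holomorphic structure.

Lyubich, Radu and Tanase \cite{LRT} proved that if $\dim E^c=1$, then $f|_W$ is quasiconformally conjugate to a holomorphic germ of $(\C,0)$. This allowed them to apply the theory of P\'erez-Marco \cite{PM} to the hedgehogs constructed in \cite{FLRT}. Earlier, topological models had been found by Canille Martins and by Di Giuseppe when the neutral eigenvalue is a root of unity, under a non-resonance condition (see \cite{DG}). The theorem of \cite{LRT} raises two questions: how regular can the conjugacy be, and is the assumption $\dim E^c=1$ needed? We answer both.

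For a small ball $B$ around $0$, let $\Lambda$ be the set of points whose full orbit stays in $B$. When $E^u=\{0\}$, we only ask that the backward orbit stay in $B$. Any given center manifold contains $\Lambda$ once $B$ is small enough.

\begin{thmx}\label{thm:A}
Let $f$ be a germ of holomorphic diffeomorphism of $(\C^n,0)$ with exactly one neutral eigenvalue $\lambda$, counted with multiplicity. There is a holomorphic germ $h(z)=\lambda z+\bigO(z^2)$ with the following property. For every $r\in\{1,2,\ldots,\infty\}$ and every center manifold $W$ of class $C^r$, there is a germ of $C^r$ diffeomorphism $\psi:(W,0)\to(\C,0)$ such that
\[
\psi\circ f=h\circ\psi .
\]
For $B$ small enough, the interior of $\Lambda$ in $W$ is a complex curve on which $\psi$ is holomorphic.
\end{thmx}

No derivative is lost, so the regularity is the best possible in the $C^r$ scale. The model $h$ therefore carries information which a quasiconformal conjugacy does not preserve.

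\begin{corx}\label{cor:A}
For $B$ small enough, $\psi$ preserves the Hausdorff dimension of every subset of $\Lambda$, and in particular of every hedgehog in $B$. The eigenvalue in the center direction of any cycle of $f$ in $B$ equals the multiplier of the corresponding cycle of $h$.
\end{corx}

With any larger number of neutral eigenvalues, the conclusion fails even in the topological category.

\begin{thmx}\label{thm:B}
For every $k\geq 2$ there is a germ $f$ of holomorphic diffeomorphism of $(\C^{k+1},0)$, with $k$ neutral eigenvalues and the eigenvalue $1/2$, such that for no $C^1$ center manifold $W$ is $f|_W$ topologically conjugate to a holomorphic germ of $(\C^k,0)$.
\end{thmx}

The proof of Theorem \ref{thm:A} occupies Sections \ref{sec:1D}--\ref{sec:smooth}. From \cite{LRT} we take the plan of straightening an invariant Beltrami coefficient, and the fact that $W$ is exponentially close to being complex along long orbits. The coefficient in \cite{LRT} is defined piecewise according to escape times, and is only measurable. Ours comes from the quotient of $T\C^n$ by invariant stable and unstable bundles, and is differentiable. Two further arguments recover the derivative lost in this construction, make $h$ independent of $W$ and $r$, and reach $r=\infty$. One of them compares different center manifolds. For general smooth systems such comparisons go back to Burchard, Deng and Lu \cite{BDL}; see Chen \cite{Ch} for recent work.

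Theorem \ref{thm:B} is proved in Sections \ref{sec:obstruction} and \ref{sec:construction}. We create chains of saddles accumulating at the origin. A saddle connection makes every topological conjugacy rigid along an unstable curve, in the manner of Palis \cite{Pa} and de Melo \cite{dM}. The positions of the heteroclinic points on this curve then involve $k+1$ independent exponential rates, whereas a holomorphic map of $\C^k$ can produce only $k$. The use of nearby hyperbolic points to obstruct regularity on a center manifold goes back to van Strien \cite{vS}, and the inductive use of rational rotations is in the spirit of Anosov and Katok \cite{AK}.

\section{Conjugacies to holomorphic germs of $(\C,0)$}\label{sec:1D}

Let $g$ be a germ of $C^1$ diffeomorphism of $(\C^k,0)$. For a small closed ball $D$ centered at $0$, put
\begin{equation}\label{eq:Dm}
D_m=\{x : g^j(x)\in D \mbox{ for } -m\leq j\leq m\}.
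\end{equation}
A germ of map $u$ is {\it negligible} for $g$ if there are $D$, $C$ and $\theta<1$ such that $|u|\leq C\theta^m$ on $D_m$ for all $m$. This notion is preserved by topological conjugacies.

In the rest of this section $k=1$. A {\it reduction} of $g$ is a pair $(\psi,h)$, where $h$ is a holomorphic germ of $(\C,0)$ with $|h'(0)|=1$ and $\psi$ is a $C^1$ germ of $(\C,0)$, such that
\[
d\psi_0=\id,\qquad \psi\circ g=h\circ\psi,\qquad \dbar\psi \mbox{ is negligible for } g.
\]
Our aim is the following smoothing result, in which $h$ does not change.

\begin{prop}\label{prop:smoothing}
Let $(\psi,h)$ be a reduction of a $C^\infty$ germ $g$. There is a germ of $C^\infty$ diffeomorphism $\tilde\psi$ with $\tilde\psi\circ g=h\circ\tilde\psi$. It agrees with $\psi$ at all points whose forward or backward orbit stays in a sufficiently small disk.
\end{prop}

We first show that derivatives grow slowly away from finitely many cycles.

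\begin{lemma}\label{lem:growth}
Let $g,\psi,h$ be as in Proposition \ref{prop:smoothing}, let $D$ be a small closed disk, and let $\epsilon>0$. There is a finite union $P\subset D$ of attracting or repelling cycles of $g$ such that:
\begin{itemize}
\item[a)] for every open $V\supset P$ there is $C$ with $\|(dg^j_x)^{\pm1}\|\leq Ce^{\epsilon j}$ whenever $x,\ldots,g^{j-1}(x)\in D\setminus V$;
\item[b)] $\psi$ is $C^\infty$ near $P$.
\end{itemize}
\end{lemma}

\begin{proof}
For a) we may work with $h$ on $\psi(D)$. The exponent of an invariant probability measure is the integral of $\log|h'|$. Suppose an ergodic measure has negative exponent. A typical point is recurrent, and a small disk around it is contracted exponentially, so some iterate maps this disk compactly into itself. Hence the measure sits on an attracting cycle. Likewise, an ergodic measure with positive exponent sits on a repelling cycle.

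Let $P$ be the union of the cycles in $D$ whose exponent has modulus at least $\epsilon$. If there were infinitely many, a weak limit of their measures would have nonzero exponent. It would then charge one of the countably many attracting or repelling cycles. This is impossible, since such a cycle has a neighborhood meeting no other cycle. If a) failed, long orbit segments in $D\setminus V$ would yield an invariant measure, not charging $P$, whose exponent has modulus at least $\epsilon$. But all its ergodic components have exponent of modulus less than $\epsilon$.

At a point of $P$, let $\rho$ be the multiplier of the corresponding cycle of $h$. The return map of $g$ has eigenvalues $\rho,\bar\rho$. They are non-resonant, so this map is $C^\infty$ linearizable \cite{St}. The return map of $h$ is linearizable as well. In these coordinates $\psi$ commutes with $z\mapsto\rho z$ and is differentiable at $0$, so it is real-linear. This proves b).
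\end{proof}

We will use two elementary facts about higher derivatives. Consider a composition of at most $m$ maps from a family which is bounded in $C^l$. Suppose that along the orbit of a point, every composition of consecutive factors has derivative of norm at most $A$, where $A\geq 1$. Then at this point
\begin{equation}\label{eq:chain}
\mbox{the derivatives of order $1,\ldots,l$ of the composition are } \bigO\big((mA)^{c_l}\big).
\end{equation}
Here and below $c_l$ denotes a constant depending only on $l$. This follows by induction on $l$, because the $l$-th derivative obeys the linearized recursion, with a forcing term polynomial in the lower derivatives.

Call a sequence $w_m\in C^\infty(\C)$ {\it tempered} if $\|w_m\|_{C^l}\leq e^{o(m)}$ for each $l$. The interpolation inequality $\|w\|_{C^l}^2\leq C_l\|w\|_{C^0}\|w\|_{C^{2l}}$ gives the second fact: if $(w_m)$ is tempered and $\|w_m\|_{C^0}$ decays exponentially, then $\sum w_m$ is $C^\infty$.

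\begin{proof}[Proof of Proposition \ref{prop:smoothing}]
Let $|\dbar\psi|\leq C\theta^m$ on $D_m$, and fix $\kappa>1$ with $\kappa^9\theta<1$. Shrink $D$ so that $g^{\pm1}$ and $h^{\pm1}$ are $\kappa$-Lipschitz near $D$ and $\psi(D)$, respectively. We may also assume that near $\psi(g(D))$ the map $h^{-1}$ agrees with a $C^\infty$, $\kappa$-Lipschitz map $\hat h:\C\to\C$ which is linear near infinity. Choose concentric closed disks $D''\Subset D'\Subset D$ with $g(D'')\Subset D'$. Let $K_m$ be the set of $x\in D'$ whose first $2m$ forward iterates, or first $2m$ backward iterates, lie in $D'$.

\smallskip
\noindent{\bf Step 1.} There is $\Psi\in C^\infty(\C)$ such that
\begin{equation}\label{eq:Psi}
|\Psi-\psi|\leq C(\kappa\theta)^m\quad\mbox{on } K_m,\ \mbox{for all } m.
\end{equation}

Fix $l$ and $\epsilon$. We claim that for $m$ large and $x\in K_m$, the disk $\Delta$ of radius $e^{-4\epsilon m}$ around $x$ carries a smooth function $\psi_x$ with
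\begin{equation}\label{eq:local}
|\psi_x-\psi|\leq C(\kappa\theta)^m,\qquad \|\psi_x\|_{C^l}\leq e^{c_l\epsilon m},
\end{equation}
where $C$ does not depend on $l$ or $\epsilon$.

Take $P$ from Lemma \ref{lem:growth}, and neighborhoods $V\Subset V'$ of $P$ such that $\psi$ is smooth near $\overline{V'}$. By symmetry, assume that $x_j=g^j(x)\in D'$ for $0\leq j\leq 2m$. As long as $x_0,\ldots,x_{j-1}\notin V'$, the lemma shows inductively that $\Delta,\ldots,g^{j-1}(\Delta)$ lie in $D\setminus V$, and that $g^j(\Delta)$ has diameter $\bigO(e^{\epsilon j-4\epsilon m})$.

Suppose there is a first $j\leq 2m$ with $x_j\in V'$. Then $\psi=h^{-j}\circ\psi\circ g^j$ is smooth on $\Delta$, and $\psi_x=\psi$ satisfies \eqref{eq:local} by \eqref{eq:chain}.

Otherwise, let $\Delta'$ be the disk of radius $e^{-2\epsilon m}$ around $x_m$. The same induction, run in both directions, gives $\Delta'\subset D_m$. By the Cauchy--Pompeiu formula there is a holomorphic function $\phi$ on $\Delta'$ with $|\phi-\psi|\leq C\theta^m$. The set $g^m(\Delta)$ lies in the concentric disk of half the radius. Put $\psi_x=h^{-m}\circ\phi\circ g^m$. The $h^{-1}$-orbit used in this formula stays within $C(\kappa\theta)^m$ of the image under $\psi$ of the $g$-orbit. This gives the first bound in \eqref{eq:local}. It also shows that the derivatives along these two orbits are comparable, so the second bound follows from \eqref{eq:chain} and the Cauchy estimates. The claim is proved.

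A partition of unity at scale $e^{-4\epsilon m}$ now gives compactly supported smooth functions $\psi_m$ and $0\leq\chi_m\leq 1$, of $C^l$ norm at most $e^{c_l\epsilon m}$, such that $\chi_m=1$ on $K_m$ and $|\psi_m-\psi|\leq C(\kappa\theta)^m$ on the support of $\chi_m$. Let $l\to\infty$ and $c_l\epsilon\to0$ sufficiently slowly with $m$. Then both sequences are tempered, and
\[
\Psi=\psi_{m_0}+\sum_{m\geq m_0}\chi_m\chi_{m+1}(\psi_{m+1}-\psi_m)
\]
is $C^\infty$. On $K_m$ the terms of index less than $m$ telescope, which gives \eqref{eq:Psi}.

\smallskip
\noindent{\bf Step 2.} We correct $\Psi$ to a conjugacy.

Let $0\leq\chi\leq1$ be smooth, supported in $D''$, and equal to $1$ near $0$. Put
\[
T(x,v)=\chi(x)\hat h(v)+(1-\chi(x))\Psi(x),
\]
and define $\Psi_0=\Psi$ and $\Psi_{m+1}(x)=T(x,\Psi_m(g(x)))$. The difference $w_m=\Psi_{m+1}-\Psi_m$ is supported in
\[
E_m=\{x : g^j(x)\in D''\mbox{ for } 0\leq j\leq m\}.
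\]
Since $\psi=\hat h\circ\psi\circ g$, for $x\in D''$ we have
\begin{equation}\label{eq:rec}
|\Psi_{j+1}-\psi|(x)\leq\max\big\{\kappa\,|\Psi_j-\psi|(g(x)),\ |\Psi-\psi|(x)\big\}.
\end{equation}
If $x\in E_m$, the points $x,\ldots,g^{m+1}(x)$ all lie in $K_{\lfloor m/4\rfloor}$. Put $\theta_1=\kappa(\kappa\theta)^{1/4}$, so that $\kappa\theta_1<1$. By \eqref{eq:Psi} and \eqref{eq:rec},
\begin{equation}\label{eq:close}
|\Psi_j-\psi|(g^i(x))\leq C\theta_1^m\qquad\mbox{for } x\in E_m \mbox{ and } i+j\leq m+1 .
\end{equation}
In particular $\|w_m\|_{C^0}=\bigO(\theta_1^m)$.

To see that $(w_m)$ is tempered, apply Lemma \ref{lem:growth} to $D''$ and any $\epsilon>0$. Take $V$ so small that each of its points has its forward or backward orbit in $D'$. Let $x\in E_m$. If the segment $x,\ldots,g^m(x)$ meets $V$, then for $x'$ near $x$ the points $x',\ldots,g^{m+1}(x')$ lie in $\bigcap_j K_j$, where $\Psi=\psi$. By \eqref{eq:rec}, $w_m$ vanishes near $x$.

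If the segment avoids $V$, note that $\Psi_m(x)$ is the second coordinate of $S^m\big(g^m(x),\Psi(g^m(x))\big)$, where $S(x,v)=\big(g^{-1}(x),T(g^{-1}(x),v)\big)$. The derivative of $S$ is block triangular. By Lemma \ref{lem:growth} and \eqref{eq:close}, products of consecutive diagonal blocks along this orbit are $\bigO(e^{\epsilon m})$, so products of consecutive derivatives are $\bigO(me^{2\epsilon m})$. The same holds for $\Psi_{m+1}$. Thus \eqref{eq:chain} gives $\|w_m\|_{C^l}=\bigO(e^{c_l\epsilon m})$, as required.

The limit $\tilde\psi=\lim\Psi_m$ is therefore $C^\infty$, and $\tilde\psi=\hat h\circ\tilde\psi\circ g$ near $0$. We have $|\tilde\psi-\psi|\leq C\theta_1^m$ on $E_m$, and $E_m$ contains a disk around $0$ of radius comparable to $\kappa^{-m}$. Hence $\tilde\psi-\psi=o(|x|)$ and $d\tilde\psi_0=\id$. Finally, suppose that the forward or backward orbit of $x$ lies in $D''$. Then $\Psi=\psi$ along the forward orbit of $x$, up to and including its first point outside $D''$, if there is one. By \eqref{eq:rec}, $\tilde\psi(x)=\psi(x)$.
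\end{proof}

\section{An invariant complex structure on the center manifold}\label{sec:structure}

Let $W$ be a center manifold of $f$. We parametrize it as a graph $\iota(x)=(x,\varphi(x))$ over $E^c$, and put $g=\iota^{-1}\circ f\circ\iota$. By a reduction of $W$ we mean a reduction of $g$. Along an orbit near $0$, the vertical displacement from the graph is multiplied by matrices close to $df_0|_{E^s\oplus E^u}$. This is why $\Lambda\subset W$.

When $E^u=\{0\}$, the proofs of negligibility in Lemma \ref{lem:tangent} and in Propositions \ref{prop:structure} and \ref{prop:transfer} use only backward iterates. In that case their conclusions hold with the range $-m\leq j\leq 0$ in \eqref{eq:Dm}.

The first lemma is an estimate of \cite[Sections 3 and 6]{LRT}. We include a proof, since we need it for $E^c$ of any dimension.

\begin{lemma}\label{lem:tangent}
If $W$ is $C^1$, then $\dbar\iota$ is negligible for $g$. In particular, for $B$ small, $T_pW$ is a complex subspace at every $p\in\Lambda$.
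\end{lemma}

\begin{proof}
Use the maximum of adapted norms on $E^c$, $E^s$, $E^u$. There is $\sigma>1$ such that near $0$ the cone of vectors whose largest component is the unstable one is preserved by $df$ and expanded by a factor at least $\sigma$. The same holds for the stable cone and $df^{-1}$. We may also assume that $\|dg^{\pm1}\|\leq\kappa<\sigma$ on $D$.

Let $x\in D_m$ and let $v\in E^c$ be a unit vector. The vector
\[
w=2\,\dbar\iota_x(v)=d\iota_x(v)+i\,d\iota_x(iv)
\]
has no center component, so it lies in one of the two cones. Since $df$ is complex-linear and $W$ is invariant, $\|df^{\pm m}(w)\|\leq C\kappa^m$. Hence $\|w\|\leq C(\kappa/\sigma)^m$.
\end{proof}

Next we record a local form of the $C^r$ section theorem of \cite{HPS}.

\begin{lemma}\label{lem:section}
Let $1\leq r<\infty$. Let $G$ be a $C^r$ germ of $(\R^d,0)$ such that $dG_0$ has spectral radius at most $1$. Let $T(x,v)$ be a $C^r$ germ at $(0,v_0)$ such that $T(0,v_0)=v_0$ and $\partial_vT(0,v_0)$ has spectral radius less than $1$. Then there is a $C^r$ germ $\sigma$ with $\sigma(0)=v_0$ and $\sigma(x)=T(x,\sigma(G(x)))$.
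\end{lemma}

\begin{proof}
Assume $v_0=0$. In suitable norms, $\|dG\|\leq\kappa$ and $\|\partial_vT\|\leq\theta$ near the origin, with $\kappa\geq1$ and $\theta\kappa^r<1$. Fix a small ball in the $v$-space. Take a cutoff function $\chi$, equal to $1$ near $0$, on whose support $T(x,\cdot)$ maps this ball into itself. The sequence $\sigma_0=0$, $\sigma_{m+1}=\chi\,T(\cdot,\sigma_m\circ G)$ converges uniformly. For $1\leq l\leq r$, the derivative $d^l\sigma_{m+1}$ is an affine function of $d^l\sigma_m$. Its linear part has norm at most $\theta\kappa^l$, and its coefficients depend continuously on the lower derivatives. By induction on $l$, these derivatives converge uniformly too.
\end{proof}

From now until the end of Section \ref{sec:smooth}, $E^c=\C$.

\begin{prop}\label{prop:structure}
If $W$ is $C^R$, with $2\leq R<\infty$, then it has a reduction $(\psi,h)$ with $\psi$ of class $C^{R-1}$.
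\end{prop}

\begin{proof}
For a small complex-linear map $\sigma:E^s\to E^c\oplus E^u$, let $T(x,\sigma)$ be the complex-linear map whose graph is the preimage of the graph of $\sigma$ under $df_{\iota(x)}$. The derivative $\partial_\sigma T(0,0)$ is $\sigma\mapsto df_0^{-1}\circ\sigma\circ df_0$, of spectral radius less than $1$. Lemma \ref{lem:section} gives a $df$-invariant $C^R$ family of complex subspaces $E^s_x$ along $W$ which extends $E^s$. Using $f^{-1}$, we get a family $E^u_x$ in the same way.

Let $\omega_x$ be the complex-linear form on $\C^n$ which vanishes on $E^s_x\oplus E^u_x$ and is the identity on $E^c=\C$. Then $\omega_{g(x)}\circ df$ is a complex multiple of $\omega_x$. Hence the form $\omega_x\circ d\iota_x$ is preserved by $g$ up to a complex factor. This means that the Beltrami coefficient
\[
\nu(x)=\frac{\omega_x(\partial\iota/\partial\bar x)}{\omega_x(\partial\iota/\partial x)}
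\]
is $g$-invariant. It is $C^{R-1}$, it vanishes at $0$, and it is negligible by Lemma \ref{lem:tangent}.

A Beltrami equation with coefficient in $C^{l,\alpha}$, $0<\alpha<1$, has a local solution which is a $C^{l+1,\alpha}$ diffeomorphism \cite[Chapter 15]{AIM}. So $\dbar\psi=\nu\,\partial\psi$ has a $C^{R-1}$ solution with $\psi(0)=0$ and $d\psi_0=\id$. By the invariance of $\nu$, the germ $h=\psi\circ g\circ\psi^{-1}$ is holomorphic, and $h'(0)=\lambda$.
\end{proof}

\section{Smooth conjugacy}\label{sec:smooth}

\subsection{Changing the center manifold}
To avoid the loss of a derivative, we apply Proposition \ref{prop:structure} to a smoother center manifold and then transfer the result to the given one.

\begin{lemma}\label{lem:extension}
Let $G$ and $r$ be as in Lemma \ref{lem:section}, and let $h$ be a holomorphic germ of $(\C,0)$ with $|h'(0)|=1$. Let $\pi$ and $Y$ be $C^r$ germs vanishing at $0$, with values in $\C$ and $\R^e$. Suppose that
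\[
\pi\circ G-h\circ\pi=QY,\qquad Y\circ G=AY,
\]
where $A$ and $Q$ are $C^r$ families of real-linear maps and $A(0)$ has spectral radius less than $1$. Then there is a $C^r$ family $U$ of real-linear maps such that $\tilde\pi=\pi+UY$ satisfies $\tilde\pi\circ G=h\circ\tilde\pi$.
\end{lemma}

\begin{proof}
Write $h^{-1}(w+t)=h^{-1}(w)+\eta(w,t)\,t$, with $\eta$ holomorphic. The required identity is
\[
\pi+UY=h^{-1}\big(h\circ\pi+(Q+(U\circ G)A)Y\big).
\]
It holds if $U(x)=T(x,U(G(x)))$, where
\[
T(\cdot,v)=\eta\big(h\circ\pi,(Q+vA)Y\big)\,(Q+vA).
\]
The map $T(0,v)=h'(0)^{-1}(Q(0)+vA(0))$ is affine, and its linear part has spectral radius less than $1$. Apply Lemma \ref{lem:section} at its fixed point.
\end{proof}

\begin{prop}\label{prop:transfer}
For each finite $r\geq 1$ there is a holomorphic germ $h_r$ such that every $C^r$ center manifold has a reduction $(\psi,h_r)$ with $\psi$ of class $C^r$.
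\end{prop}

\begin{proof}
Fix center-unstable and center-stable manifolds $W^{cu}$ and $W^{cs}$ of class $C^{r+3}$ \cite{HPS}. Straightening them gives $C^{r+3}$ coordinates $(x,Y,Z)\in E^c\times E^s\times E^u$, tangent to the linear ones and with $x$ unchanged, in which $W^{cu}=\{Y=0\}$ and $W^{cs}=\{Z=0\}$. By invariance,
\begin{equation}\label{eq:YZ}
Y\circ f=AY,\qquad Z\circ f^{-1}=A'Z,
\end{equation}
where $A$ and $A'$ are $C^{r+2}$, $A(0)=df_0|_{E^s}$ and $A'(0)=df_0^{-1}|_{E^u}$. Proposition \ref{prop:structure} gives a reduction $(\psi_*,h_r)$ of $W_*=W^{cu}\cap W^{cs}$, with $\psi_*$ of class $C^{r+2}$.

Regard $\psi_*(x)$ as a function on $W^{cu}$. The difference $\psi_*\circ f^{-1}-h_r^{-1}\circ\psi_*$ vanishes where $Z=0$, so it equals $Q'Z$ with $Q'$ of class $C^{r+1}$. Lemma \ref{lem:extension}, applied to $f^{-1}|_{W^{cu}}$ and $h_r^{-1}$, gives a $C^{r+1}$ function
\[
\pi(x,Z)=\psi_*(x)+U'(x,Z)Z
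\]
with $\pi\circ f=h_r\circ\pi$ on $W^{cu}$. Now regard $\pi$ as a function on $\C^n$ independent of $Y$. Then $\pi\circ f-h_r\circ\pi=QY$, with $Q$ of class $C^r$.

Let $W$ be any $C^r$ center manifold. Restrict $\pi,Y,Z,A,Q$ to $W$ and apply Lemma \ref{lem:extension} to $g$. We obtain a $C^r$ germ
\[
\psi=\psi_*+U'Z+UY\qquad\mbox{with}\qquad \psi\circ g=h_r\circ\psi .
\]
Since $W$ is tangent to $E^c$, we have $d\psi_0=\id$.

It remains to check that $\dbar\psi$ is negligible. In adapted norms and on a small disk, $\|A\|\leq\theta$ and $\|dg^{\pm1}\|\leq\kappa$, with $\kappa\theta<1$. Iterate \eqref{eq:YZ} and its derivative along $W$. At a point with $m$ backward iterates in the disk, this shows that $Y|_W$ and its differential are $\bigO(m(\kappa\theta)^m)$. The same holds for $Z$ with forward iterates. So $\psi-\psi_*$ and its differential are negligible for $g$.

The map $\psi_*^{-1}\circ\psi$ conjugates $g$ to the dynamics on $W_*$, so $(\dbar\psi_*)\circ\psi_*^{-1}\circ\psi$ is negligible for $g$. This map differs negligibly from the identity, and $\dbar\psi_*$ is Lipschitz. Hence $\dbar\psi_*$ is negligible for $g$, and so is $\dbar\psi$.
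\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Let $h=h_1$ be given by Proposition \ref{prop:transfer}. Let $W$ be a $C^r$ center manifold, and let $(\psi_1,h)$ be a reduction of $W$.

If $r=\infty$, Proposition \ref{prop:smoothing} turns $\psi_1$ into a $C^\infty$ conjugacy $\psi$.

If $r<\infty$, take also a reduction $(\psi_r,h_r)$ with $\psi_r$ of class $C^r$, and put $\tau=\psi_1\circ\psi_r^{-1}$. By the chain rule, $|\dbar\tau|\circ\psi_r\leq C(|\dbar\psi_1|+|\dbar\psi_r|)$. Thus $(\tau,h)$ is a reduction of the $C^\infty$ germ $h_r$. Proposition \ref{prop:smoothing} gives a $C^\infty$ conjugacy $\tilde\tau$ from $h_r$ to $h$, and we set $\psi=\tilde\tau\circ\psi_r$.

In both cases $\psi=\psi_1$ on $\Lambda$, if $B$ is small. Both $\dbar\iota$ and $\dbar\psi_1$ vanish on $\Lambda$. So the interior of $\Lambda$ in $W$ is a complex curve, and $\psi$ is holomorphic on it. \qed

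\medskip
Corollary \ref{cor:A} follows, since $\psi$ is bi-Lipschitz and $d\psi_1$ is complex-linear at every point of $\Lambda$.

\begin{remark}
Suppose that $h$ is parabolic or linearizable. Then every reduction $(\psi',h')$ of every center manifold has $h'$ holomorphically conjugate to $h$. Indeed, for $\tau=\psi'\circ\psi_1^{-1}$ the function $|\dbar\tau/\partial\tau|$ is negligible and constant along the orbits of $h$. It therefore vanishes at all points whose forward or backward orbit stays in a small disk, and these points fill a neighborhood of $0$. We make no such claim in the Cremer case.
\end{remark}

\section{An obstruction for several neutral eigenvalues}\label{sec:obstruction}

\subsection{Preliminaries}
We need three facts about holomorphic saddles. For polynomial automorphisms of $\C^2$, the first is proved by a different argument in \cite{BD}.

\begin{lemma}\label{lem:hyperbolic}
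Let $H$ be a holomorphic germ of $(\C^k,0)$ which is topologically conjugate to a hyperbolic linear isomorphism. Then $0$ is a hyperbolic fixed point of $H$.
\end{lemma}

\begin{proof}
Take a closed ball $V$ around $0$ which contains no other full orbit of $H$, and put $H_t=e^{it}H$. By compactness, for all small real $t$ no full orbit of $H_t$ contained in $V$ meets $\partial V$. So for every $l$ the degree at $0$ of the holomorphic map
\[
V^l\to\C^{kl},\qquad (x_j)\mapsto\big(x_{j+1}-H_t(x_j)\big)_{j\in\Z/l\Z},
\]
is independent of $t$. For $t=0$ it is the fixed point index of $H^l$, which is a topological invariant and thus has modulus $1$. If $dH_0$ had a neutral eigenvalue, then for some small $t$ and some $l$ an eigenvalue of $H_t$ would be an $l$-th root of unity. The origin would then be a multiple zero. The zeros form a compact analytic set, hence a finite one, and they all count positively. So the degree would be at least $2$.
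\end{proof}

\begin{lemma}\label{lem:normal}
Let $H$ be a holomorphic germ with a saddle at $0$ and exactly one contracting eigenvalue $a\neq0$. There is a holomorphic defining function $s$ of $W^u_{\rm loc}$ such that $s\circ H^m=a^m(1+o(1))\,s$ as $m\to\infty$, uniformly over orbit segments of length $m$ in a small neighborhood of $0$.
\end{lemma}

\begin{proof}
Choose coordinates with $W^u_{\rm loc}=\{\xi=0\}$ and $W^s_{\rm loc}=\{\zeta=0\}$. Then $\xi\circ H=a\xi e^{\alpha}$, with $\alpha(0)=0$. Put
\[
s=\xi\exp\Big(\sum_{j\geq0}\alpha(H^j(\xi,0))-\sum_{j\geq1}\alpha(H^{-j}(0,\zeta))\Big).
\]
We get $s\circ H=ase^{\alpha'}$, where $\alpha'$ vanishes on both invariant manifolds. Thus $\alpha'=\bigO(|\xi||\zeta|)$. This is exponentially small in $m$ at every point of an orbit segment of length $m$.
\end{proof}

Let $\G$ be a subgroup of $\R_{>0}$. A sequence $(v_m)$ in a complex Banach space has a {\it $\G$-expansion of order $\rho$} if
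\[
v_m=\sum_\omega P_\omega(m)\,\omega^m+\bigO(\rho^m),
\]
where the sum is finite, the $P_\omega$ are polynomials, and $|\omega|\in\G$. In this case the generating function $\sum v_m\tau^m$ is meromorphic for $|\tau|<1/\rho$, and the moduli of its poles lie in $\G$. Conversely, this property gives an expansion of every order $\rho'>\rho$. We call $(v_m)$ {\it $\G$-expandable} if it has expansions of all orders $\rho>0$.

\begin{lemma}\label{lem:expansion}
Let $H$ be a germ of holomorphic diffeomorphism with a saddle at $0$ and exactly one expanding eigenvalue. Let $\G$ be generated by the moduli of the eigenvalues. There is a neighborhood $\Omega$ of $0$ with the following property. Let $\gamma$ be a holomorphic curve transverse to $W^s_{\rm loc}$ at $\gamma(0)\in\Omega$, and let $\Sigma$ be a complex hypersurface transverse to $W^u_{\rm loc}$ at a point $e\in\Omega$. Suppose that $t_m\to0$, that the first $m$ iterates of $\gamma(t_m)$ lie in $\Omega$, and that the points $H^m(\gamma(t_m))$ lie in $\Sigma$ and tend to $e$. Then $(t_m)$ is $\G$-expandable.
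\end{lemma}

\begin{proof}
Straighten the invariant manifolds, so that $H(\xi,\zeta)=(H_1(\xi,\zeta),\zeta\beta(\xi,\zeta))$, with $\zeta\in\C$ the unstable coordinate. Take $\Omega=\Omega_1\times\{|\zeta|<\delta\}$, where $\Omega_1$ is a ball in an adapted norm, such that $H_1(\Omega)\Subset\Omega_1$ and $\inf_\Omega|\beta|>1$. For small $\sigma$ in the Banach space of bounded holomorphic functions on $\Omega_1$, the equation
\[
\zeta\beta(\xi,\zeta)=\sigma(H_1(\xi,\zeta))
\]
has a unique solution $\zeta=(\mathcal R\sigma)(\xi)$ with $|\zeta|<\delta$. The graph transform $\mathcal R$ is holomorphic and fixes $0$. Its derivative at $0$ is
\[
(\mathcal A\sigma)(\xi)=\beta(\xi,0)^{-1}\sigma(H_1(\xi,0)).
\]
This operator is compact, of norm less than $1$. The lowest order Taylor term of an eigenfunction shows that every nonzero eigenvalue of $\mathcal A$ has modulus in $\G$.

By the inclination lemma, for $m$ large the piece of $H^{-m}(\Sigma)$ through $H^{-m}(e)$ is the graph of a function $\sigma_m$. We have $\sigma_{m+1}=\mathcal R\sigma_m$, and $\sigma_m=\bigO(\theta^m)$ for some $\theta<1$. So $(\sigma_m)$ has an expansion of order $\theta$.

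Suppose it has one of order $\rho\leq\theta$, with finite sum $e_m$. Then $e_m=\bigO(\theta^m)$. The map $\mathcal N=\mathcal R-\mathcal A$ vanishes to second order, so
\[
\mathcal N(\sigma_m)=\mathcal N(e_m)+\bigO((\rho\theta)^m).
\]
The sequence $\mathcal N(e_m)$ is $\G$-expandable by Taylor's formula. Pass to generating functions in $\sigma_{m+1}=\mathcal A\sigma_m+\mathcal N(\sigma_m)$. The resolvent $(1-\tau\mathcal A)^{-1}$ is meromorphic on $\C$, with poles of modulus in $\G$. Hence $(\sigma_m)$ has an expansion of order $\rho\sqrt\theta$. By induction it is $\G$-expandable.

Finally, $\gamma(t_m)$ lies on the graph of $\sigma_m$. By transversality and the implicit function theorem, $t_m$ is a fixed holomorphic function of $\sigma_m$. Taylor's formula concludes the proof.
\end{proof}

\subsection{Chains of saddles}
Fix $k\geq2$. We use coordinates $(x,z,y)\in\C^{k-1}\times\C\times\C$, and for $|\lambda|=1$ we put
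\[
L_\lambda(x,z,y)=(\lambda x,\,z,\,y/2).
\]
Let $f$ be holomorphic near $0$, with $f(0)=0$ and $df_0=L_\lambda$.

A real vector $v$ is {\it Diophantine} if $|\langle j,v\rangle|\geq C^{-1}|j|^{-C}$ for some $C$ and all integer vectors $j\neq0$. Suppose that the logarithms of the moduli of the eigenvalues at a fixed point form a Diophantine vector. Then Siegel's small divisor condition holds, so the map is holomorphically conjugate to its diagonal linear part (see \cite{Po}). The estimates in Siegel's theorem depend only on the linear part and on a bound for the map on a ball. Thus, when the linear part is fixed, the normalized linearizing map depends holomorphically on the nonlinear terms.

A {\it chain} in an open ball $B$ consists of four fixed points $p_1,\ldots,p_4$ of an iterate $F=f^q$, and three heteroclinic orbits of $F$, from $p_i$ to $p_{i+1}$. All the corresponding $f$-orbits must lie in $B$, and the following conditions must hold.
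\begin{itemize}
\item[(C1)] At each $p_i$, one eigenvalue of $dF$ is $2^{-q}$, and the logarithms of the moduli of the eigenvalues form a Diophantine vector. At $p_1$ there is exactly one further contracting eigenvalue $a$. At $p_2,p_3,p_4$ there is exactly one expanding eigenvalue. If $b$ is the one at $p_2$, then $a$ generates a dense subgroup of the torus $\C^*/b^{\Z}$.
\item[(C2)] Near the points of the first heteroclinic orbit, $W^u(p_1)\subset W^s(p_2)$.
\item[(C3)] Take coordinates $(\xi,\zeta)\in\C^k\times\C$ at $p_3$ in which
\[
F(\xi,\zeta)=(c_1\xi_1,\ldots,c_k\xi_k,\,c\,\zeta),\qquad |c_j|<1<|c|.
\]
The curve $W^u(p_2)$ crosses $\{\zeta=0\}$ transversely at a point $(\xi^0,0)$ of the second heteroclinic orbit, and $\xi^0_j\neq0$ for all $j$. Near a point of the third heteroclinic orbit, $W^s(p_4)$ is a graph $\zeta=\sigma(\xi)$, with $\partial\sigma/\partial\xi_j(0)\neq0$ for all $j$.
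\end{itemize}
In (C2) and (C3), the invariant manifolds are the local pieces carried along the given orbits. The conditions do not depend on the points chosen on these orbits.

\begin{prop}\label{prop:obstruction}
Suppose that every ball around $0$ contains a chain. Then for no $C^1$ center manifold $W$ is $f|_W$ topologically conjugate to a holomorphic germ of $(\C^k,0)$.
\end{prop}

\begin{proof}
Suppose that $\psi$ conjugates $f|_W$ to a holomorphic germ $h$. Being injective, $h$ is a diffeomorphism. Take a chain in a sufficiently small ball, and put $H=h^q$ and $p_i'=\psi(p_i)$.

The chain and the pieces of unstable manifolds along it lie in $\Lambda\subset W$. Since $df^{-1}$ has norm less than $2$ on $TW$, the space $T_{p_i}W$ is complementary to the eigenline of $2^{-q}$. So the other $k$ linearizing coordinates at $p_i$ form a $C^1$ chart of $W$, in which $F$ is linear and hyperbolic. By Lemma \ref{lem:hyperbolic}, each $p_i'$ is a hyperbolic point of $H$. The map $\psi$ carries the invariant manifolds of $F|_W$ to those of $H$, so their dimensions agree.

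The two intersections in (C3) are transverse within $W$. Thus a small loop around the intersection point in the unstable curve generates the local fundamental group of the complement of the stable manifold. This property is preserved by $\psi$. For $H$ it says that the intersection multiplicity is $1$, so the corresponding intersections are transverse as well.

\smallskip
\noindent{\bf Step 1.} In logarithmic coordinates, $\psi$ is real-affine on $W^u(p_2)$.

Write the chart of $W$ at $p_1$ as $(s,\zeta)\in\C\times\C^{k-1}$, with $F=(as,A_1\zeta)$. Write the chart at $p_2$ as $(\xi,v)\in\C^{k-1}\times\C$, with $F=(A_2\xi,bv)$. We take both charts to be small polydisks. Choose a point $p=(0,\zeta^*)$ of the first heteroclinic orbit, and $N$ such that $F^N(p)$ lies on $\{v=0\}$ in the second chart.

By (C2), $v\circ F^N$ vanishes on $\{s=0\}$ near $p$. By Lemma \ref{lem:tangent}, the space $T_pW$ is complex. The differentials of $s$ and $v\circ F^N$ are nonzero complex-linear forms on it, with the same kernel. Hence there is $\beta\in\C^*$ such that
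\[
v\circ F^N=(\beta+o(1))\,s\qquad\mbox{at points of $W$ tending to } p.
\]
Apply Lemma \ref{lem:normal} to $H$ at $p_1'$ and to $H^{-1}$ at $p_2'$. We get functions $s'$ and $v'$, associated with eigenvalues $a'$ and $b'$ of $H$. As above, $v'\circ H^N=(\beta'+o(1))s'$ near $\psi(p)$, with $\beta'\in\C^*$. The maps
\[
S(s)=s'(\psi(s,0)),\qquad U(v)=v'(\psi(0,v))
\]
are germs of homeomorphisms of $(\C,0)$.

Let $t\in\C^*$. By (C1) there are $l_i,m_i\to\infty$ with $a^{l_i}b^{m_i}\to t$. Let $s\neq0$ be such that $s$ and $\beta ts$ are small. The points $(s,A_1^{-l_i}\zeta^*)$ tend to $(s,0)$. Their images under $F^{l_i}$ tend to $p$, and their images under $F^{l_i+N+m_i}$ tend to $(0,\beta ts)$. Following the images of these orbits under $\psi$, we find
\[
U(\beta ts)=S(s)\,\lim_{i\to\infty}\beta'(a')^{l_i}(b')^{m_i}.
\]
The limit does not depend on $s$. Dividing by the same identity for $t=1$, we see that $U(tv)/U(v)$ depends only on $t$, as long as $v$ and $tv$ are small. This ratio defines a continuous injective homomorphism $\C^*\to\C^*$. Therefore
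\begin{equation}\label{eq:rigid}
U(ve^t)=U(v)\,e^{\ell(t)}
\end{equation}
for some real-linear isomorphism $\ell:\C\to\C$.

\smallskip
\noindent{\bf Step 2.} We count the exponential rates of the heteroclinic points.

Let $(0,v_0)$ be a point of the second heteroclinic orbit near $p_2$. For a suitable $N'$, the curve $\gamma(t)=F^{N'}(0,v_0e^t)$ parametrizes the piece of $W^u(p_2)$ in (C3). In the coordinates of (C3), write $\gamma(t)=(\xi(t),\zeta(t))$. The equation
\[
\zeta(T)=w\,\sigma\big(u_1\xi_1(T),\ldots,u_k\xi_k(T)\big)
\]
defines a holomorphic germ $T(w,u)$, and
\[
T(w,u)=\frac{w}{\zeta'(0)}\,\sigma(u_1\xi^0_1,\ldots,u_k\xi^0_k)+\bigO(w^2).
\]
For $m$ large, put $t_m=T(c^{-m},c_1^m,\ldots,c_k^m)$. Then $F^m(\gamma(t_m))$ lies on the graph of $\sigma$ and tends to $(0,\sigma(0))$.

We have $\sigma(0)\neq0$, so by (C3) the monomials $w,wu_1,\ldots,wu_k$ all occur in $T$. By (C1), distinct monomials contribute distinct geometric sequences to $t_m$. Hence $\sum t_m\tau^m$ extends meromorphically to $\C$ and has poles at $c,c/c_1,\ldots,c/c_k$. The moduli of these poles generate a group of rank $k+1$.

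On the other hand, \eqref{eq:rigid} gives $\psi(\gamma(t))=\tilde\gamma(\ell(t))$, where $\tilde\gamma$ is a holomorphic parametrization of a piece of $W^u(p_2')$. Choose the points in (C3) close enough to $p_3$. Then Lemma \ref{lem:expansion} applies at $p_3'$ to $\tilde\gamma$ and $W^s(p_4')$. It shows that $(\ell(t_m))$ is $\G$-expandable, for a group $\G$ with $k$ generators. This property is preserved by complex conjugation and by linear combinations, so $(t_m)$ is $\G$-expandable too. Thus $\G$ contains a group of rank $k+1$, a contradiction.
\end{proof}

\section{Germs with no holomorphic model}\label{sec:construction}

\subsection{Admissible perturbations}
Let $\Delta$ be the closed unit polydisk of $\C^{k+1}$, and let $A=\Delta\cap\{z=y=0\}$. We write $\bigO_{i,j}$ for a holomorphic map or vector field whose Taylor series contains only monomials of degree at least $i$ in $x$ and at least $j$ in $(z,y)$. At each stage of the construction we have the following data:
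\begin{itemize}
\item[a)] a map $f=L_\lambda+\bigO_{2,2}$, holomorphic near $\Delta$;
\item[b)] finitely many invariant graphs $\Gamma_j=\{z=z_j(x),\ y=y_j(x)\}$;
\item[c)] a finite set $\Pi$ of periodic points, at which $x_1z\neq0$.
\end{itemize}
The functions $z_j,y_j$ are holomorphic near the closed unit polydisk, have modulus less than $1/2$, and have zero differential at $x=0$. The functions $z_j$ have no zeros, and no two of them agree at any point.

We start with $f=L_1$, no graphs, and $\Pi=\emptyset$. Perturbations are measured in the supremum norm on $\Delta$. We keep them so small that $f$ embeds $\frac12\Delta$ in the interior of $\Delta$. Invariance of $\Gamma_j$ means that $f(\Gamma_j\cap\frac12\Delta)\subset\Gamma_j$. By analytic continuation, it can be checked near $x=0$.

A perturbation of $f$ is {\it admissible} if it has the form a), possibly with another $\lambda$, leaves each $\Gamma_j$ invariant, and has the same $1$-jet as $f$ on $\Pi$. The function
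\[
M=\prod_j(z-z_j(x))^2\prod_{p\in\Pi}(z-z(p))^2
\]
has no zero on $A$. Adding to $f$ a small term of the form $M\cdot\bigO_{2,2}$ is admissible.

A chain is {\it protected} if its cycles lie in $\Pi$, and its first heteroclinic orbit lies in some $\Gamma_j$ on which $p_1$ is repelling and $p_2$ is attracting. A protected chain in $B$ persists under all sufficiently small admissible perturbations. Indeed, (C1) is unaffected. The basins of $p_1$ and $p_2$ in $\Gamma_j$ continue to meet, which gives (C2) because $\dim\Gamma_j=\dim W^u(p_1)$. Condition (C3) is open, by transversality and the continuity of the linearizing maps.

\subsection{Creating a chain}

\begin{prop}\label{prop:create}
Let data a), b), c) and a ball $B\subset\frac12\Delta$ around $0$ be given. After an arbitrarily small admissible perturbation, and after adding one graph to b) and four cycles to c), there is a protected chain in $B$.
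\end{prop}

\begin{proof}
{\bf Step 1.} We arrange that $\lambda$ is a root of unity and that
\begin{equation}\label{eq:NF}
\Theta\circ f\circ\Theta^{-1}=L_\lambda+\bigO_{2,15},
\end{equation}
for some map $\Theta=\id+\bigO_{2,2}$ which is biholomorphic near $A$.

Let $\E=\sum x_i\,\partial/\partial x_i$, and let $V_*=\E+\bigO_{2,2}$ be a vector field near $A$. We first construct a field $V=V_*+\bigO_{2,15}$ near $\Delta$ which is tangent to each $\Gamma_j$ and has zero $1$-jet on $\Pi$. Let $e_j(x,z)$ be the Lagrange polynomials in $z$ with nodes $z_j(x)$. The field
\[
V_0=\prod_{p\in\Pi}\Big(1-\frac{x_1}{x_1(p)}\Big)^2\cdot\Big(\E+\sum_je_j\cdot\big((\E z_j)\,\partial_z+(\E y_j)\,\partial_y\big)\Big)
\]
is tangent to the graphs, has zero $1$-jet on $\Pi$, and equals $\E+\bigO_{2,0}$. To get $V$, add to it $M$ times the Taylor polynomial of degree $14$ in $(z,y)$ of $(V_*-V_0)/M$. For small real $t$, the perturbation $f\circ\exp(itV)$ is admissible and replaces $\lambda$ by $\lambda e^{it}$.

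Use this first with $V_*=\E$, to make the rotation number of $\lambda$ Diophantine. Then remove the terms of degree $2,\ldots,14$ in $(z,y)$ by successive changes of variables. To remove a monomial of degree $d\geq2$ in $x$ and degree $j$ in $y$, one divides its coefficient by $\lambda^d2^{-j}-\lambda'$, where $\lambda'\in\{\lambda,1,1/2\}$. These divisors are bounded below by a constant times a negative power of $d$. So the resulting series converge near $A$, and we obtain \eqref{eq:NF}.

Now perturb again, with $V_*=\Theta^*\E$. This preserves \eqref{eq:NF} with the same $\Theta$, and we can make $\lambda$ a root of unity. Let $q$ be its order.

\smallskip
\noindent{\bf Step 2.} We construct a model satisfying (C1) and (C2).

Use coordinates $(u,w)\in\C^{k-1}\times\C$. In the real $(u_1,w)$-plane, consider the convex quadrilateral with vertices
\[
P_1=(2,1),\qquad P_2=(3,1),\qquad P_3=(4,2),\qquad P_4=(1,3).
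\]
With indices modulo $4$, let $\ell_i(u_1,w)$ be an affine function which vanishes on the side $P_iP_{i+1}$ and is positive inside. Let $X_i$ be the constant vector field $P_{i+1}-P_i$. Put
\[
X=(wu_1\cdots u_{k-1})^2\Big(\sum_{i=1}^4\alpha_i\prod_{j\neq i}\ell_j\cdot X_i+\sum_{j=2}^{k-1}\beta_j\cdot(u_j-1)\frac{\partial}{\partial u_j}\Big),
\]
where $\alpha_i,\beta_j$ are polynomials in $(u_1,w)$ of degree at most $3$. This field is tangent to the hyperplanes $\{\ell_i=0\}$ and to the plane $u_2=\cdots=u_{k-1}=1$, in which we place the quadrilateral.

Begin with $\alpha_i=1$, and with $\beta_j$ positive at $P_1$ and negative at the other vertices. Each side is then a trajectory from $P_i$ to $P_{i+1}$. The eigenvalues of $X$ at $P_i$ are fixed positive multiples of $\alpha_i(P_i)$, $-\alpha_{i-1}(P_i)$ and the $\beta_j(P_i)$. So $P_1$ has exactly one stable direction, and the other vertices have exactly one unstable direction. Within $\{\ell_1=0\}=\{w=1\}$, the point $P_1$ is a source and $P_2$ is a sink. Small complex perturbations of the $\alpha_i$ and $\beta_j$ move all the eigenvalues independently. The trajectories through the midpoints of the sides remain heteroclinic, since each runs from a source to a sink in an invariant complex line.

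Substitute $u_j=(x_j/\rho)^q$ and $w=z/\delta$, where $\rho,\delta>0$. The field $X$ lifts to a polynomial field $\tilde X=\bigO_{2,2}$ on $\C^{k+1}$, with no $y$-component, which commutes with $L_\lambda$. For small $\epsilon>0$, put
\[
G=L_\lambda\circ\exp(\epsilon\tilde X).
\]
The iterate $G^q$ acts as $\exp(q\epsilon\tilde X)$ on $(x,z)$ and multiplies $y$ by $2^{-q}$. Lift the vertices and the first three midpoint trajectories to $\{y=0\}$. Given $\epsilon$, for almost every small perturbation of the $\alpha_i$ and $\beta_j$ the resulting fixed points and heteroclinic orbits of $G^q$ satisfy (C1) and (C2). Their $G$-orbits lie in $\{|x_j|\leq5\rho,\ |z|\leq4\delta,\ y=0\}$. Fix $\rho$ so small that $\Theta^{-1}$ maps this set into $B$ for all small $\delta$.

\smallskip
\noindent{\bf Step 3.} We insert the model into $f$.

For $i=1,2,3$, the set $\{\ell_i=0,\ y=0\}$ is $G$-invariant. It is a graph on which $z$ is $\delta$ times a fixed polynomial in $x$. For small $\delta$, its image under $\Theta^{-1}$ is a graph
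\[
\Gamma^i=\{z=z^i(x),\ y=y^i(x)\}
\]
over a fixed neighborhood of the closed unit polydisk, and $z^i,y^i\to0$ uniformly as $\delta\to0$.

For a map $R$ holomorphic on a fixed neighborhood of $A$, let $R^\sharp$ be its remainder after Weierstrass division by
\[
z^2\prod_{i=1}^3(z-z^i(x))^2\qquad\mbox{and then by}\qquad y^2\prod_{i=1}^3(y-y^i(x))^2 .
\]
It is a polynomial of degree at most $7$ in each of $z$ and $y$, with coefficients holomorphic in $x$. In particular it is holomorphic near $\Delta$. It has the same $1$-jet as $R$ along $A\cup\Gamma^1\cup\Gamma^2\cup\Gamma^3$. The operation $\sharp$ is linear over functions of $x$, so it preserves the class $\bigO_{2,2}$. Define
\[
\tilde f=f+M\cdot\Big(\frac{\Theta^{-1}\circ G\circ\Theta-f}{M}\Big)^{\sharp}.
\]

Let $\delta\to0$, and let $\epsilon\to0$ so fast that $G\to L_\lambda$ uniformly near $\Delta$. By the Cauchy integral formula for the remainder, $(\tilde f-f)/M$ converges to the remainder of $(\Theta^{-1}\circ L_\lambda\circ\Theta-f)/M$ modulo $z^8$ and $y^8$. This remainder is zero by \eqref{eq:NF}, because every monomial of degree $15$ in $(z,y)$ is divisible by $z^8$ or $y^8$. The convergence is uniform in the choice of the $\alpha_i$ and $\beta_j$. So $\tilde f$ is an arbitrarily small admissible perturbation of $f$.

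Along the three graphs, $\tilde f$ has the same $1$-jet as $\Theta^{-1}\circ G\circ\Theta$. It therefore inherits the four cycles and the three heteroclinic orbits, with (C1) and (C2). We have $z^1=\delta+\bigO(\delta^2)$, and $z^1,y^1$ have zero differential at $x=0$. Hence we may add $\Gamma^1$ to the list b), and the four cycles to $\Pi$. From now on, $f$ and $M$ refer to these new data.

\smallskip
\noindent{\bf Step 4.} We obtain (C3).

Let $o_2$ and $o_3$ be the heteroclinic points which correspond to the midpoints of $P_2P_3$ and $P_3P_4$. At these points $z/\delta$ is close to $3/2$ and $5/2$. On $\Gamma^1$ and on the new cycles it is close to $1$, $2$ or $3$. So $x_1^2z^2M$ does not vanish at $o_2$ or $o_3$.

Let $\Phi_i$ be the linearizing parametrization at $p_i$. For $i=2,3$ and $N$ large, consider the transition map $\Phi_{i+1}^{-1}\circ F^{2N}\circ\Phi_i$ at the point $\Phi_i^{-1}(F^{-N}(o_i))$ of the unstable axis. Keep these two base points fixed, and let $\mathcal J$ be the pair of $1$-jets of the transition maps at them. It depends holomorphically on perturbations of $f$ which fix the $1$-jets on $\Pi$. We claim that $\mathcal J$ is a submersion on some finite-dimensional family of perturbations $f+x_1^2z^2MQ$, with $Q$ polynomial.

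The closure of the $f$-orbits of $o_2$ and $o_3$ is a countable compact set, which accumulates only at the cycles. Choose a linear form $\pi:\C^{k+1}\to\C$ which is injective on it. Cover its image by finitely many open disks with disjoint closures. We can do so in such a way that $\pi(o_2)$ and $\pi(o_3)$ are each alone in their disks, say $D_2$ and $D_3$. The jets $\mathcal J$ depend only on the restriction of the perturbation to a small compact neighborhood $K$ of this countable set, and they depend holomorphically on it in the supremum norm. We take $K$ so that $\pi(K)$ lies in the union of the disks.

Take $Q$ equal to arbitrary polynomials on $\pi^{-1}(D_2)$ and $\pi^{-1}(D_3)$, and to zero on the rest of $K$. Such perturbations move the $1$-jets of $f$ at $o_2$ and $o_3$ freely, and change nothing else that enters $\mathcal J$. So the derivative of $\mathcal J$ is surjective on them. By Runge's theorem in the variable $\pi$, each such $Q$ is a uniform limit of polynomials on $K$. Since $\mathcal J$ takes values in a finite-dimensional space, the claim follows.

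We can thus realize any pair of $1$-jets near the original one. Keep the values of both transition maps in the stable hyperplanes, so that the heteroclinic orbits survive. Condition (C3) then only asks that certain other entries of the two $1$-jets be nonzero. Choose them nonzero. The resulting chain is protected.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Apply Proposition \ref{prop:create} successively to balls $B_m$ shrinking to $0$. We obtain maps $f_m$ such that $f_m$ has a protected chain in $B_m$. Choose the perturbations summable, and so small that for each $m$ the sum of all later ones is below the size under which this chain persists.

The limit $f$ is holomorphic in the interior of $\Delta$, and $df_0=L_\lambda$ for some $|\lambda|=1$. The invariance of the graphs and the $1$-jets at the cycles pass to the limit, so $f$ has a chain in every $B_m$. Proposition \ref{prop:obstruction} completes the proof. \qed

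\end{document}
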